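# Pion transverse charge density from timelike data with arbitrary inelastic phase and zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinations of the pion's transverse charge density from $e^+e^-$ annihilation have relied on a resonance model of the timelike phase or on the absence of form factor zeros. We show that neither is needed. We derive a sum rule for the density that is linear in the timelike modulus and has a strict error bound, valid for any inelastic phase and any number of zeros. The bound is the product of a number computed from the modulus and the error of a polynomial approximation to an explicit kernel. To first order in that number, no method using the same input can do better. With the kernel evaluated for the $\rho$ meson pole, a given charge radius, and a cross section above 3 GeV at most four times its zero-free extrapolation, the ambiguity of the density is $\pm3\%$ at $b=0.1$ fm and $\pm9\%$ at $0.05$ fm. We also obtain a sharp lower bound on the probability of small-size configurations in the pion, valid for all quark distributions that decrease with impact parameter.

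## I. Introduction

How charge is distributed inside the lightest hadron is a basic question of strong-interaction physics. For a relativistic system the appropriate quantity is the transverse density [1–3]. It gives the charge at a distance $b$ from the center of momentum of a fast pion, and it equals the integral over $x$ of the impact-parameter distribution of valence quarks. Its behavior at $b\ll1$ fm bears on the pointlike configurations (PLCs) that control hard exclusive reactions and color transparency.

For $b>0$ the density follows from either the spacelike or the timelike form factor,

$$
\rho_\pi(b)=\int_0^\infty\frac{dQ}{2\pi}\,Q\,J_0(Qb)\,F_\pi(-Q^2)
=\int_{4m_\pi^2}^\infty\frac{dt}{2\pi^2}\,K_0(\sqrt t\,b)\,\mathrm{Im}F_\pi(t+i0).
\tag{1}
$$

The first form is limited by the reach of the spacelike data [4]. Miller, Strikman, and Weiss [5] evaluated the second with the resonance parametrization of Ref. [6]. They estimated an accuracy of about 10% at $b=0.1$ fm, found a density close to that of a zero-width $\rho$ pole, and argued from a Gaussian model that it requires PLCs. Ruiz Arriola, Sanchez-Puertas, and Weiss [7] later computed the phase from the BaBar modulus [8] with a logarithmic dispersion relation [9]. They quote few-percent accuracy down to 0.1 fm, the best determination known to us.

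A dispersion relation for $\ln F_\pi$ requires that $F_\pi$ have no zeros, or that their positions be known. There are arguments against zeros [10], and the data are compatible with their absence [11], but it has not been proved. The question matters in practice. The resonance fit to the BaBar data has a phase that approaches $3\pi$, which calls for complex zeros [9]. Zeros also cause the largest systematic uncertainty in dispersive fits below 1 GeV [11]. The effect of selected zeros on the phase was studied in Ref. [9], but we know of no bound on the density that covers all possibilities.

Bounds that tolerate zeros exist for other quantities. The methods of Meiman and Okubo [12,13] constrain form factor values from one weighted integral of $|F_\pi|^2$. Ananthanarayan, Caprini, and Imsong [14] combined them with the elastic phase and the charge radius to bound $F_\pi(-Q^2)$. We take from this literature the use of Omnès and outer functions. Bounds at individual values of $Q^2$, however, do not control the oscillating integral in Eq. (1).

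Here we bound the density directly, using the modulus at each energy. The main result is Eq. (10), and Eq. (14) shows that it is optimal at leading order. We also replace the model argument for PLCs by the sharp inequality (23). These three results are exact under the stated assumptions. The percentages we quote use the $\rho$ pole approximation. We do not refit the data and claim no new central value of the density.

Section II specifies the input. In Sec. III we derive the bound and its optimality, and in Sec. IV we evaluate it. Section V treats PLCs, and Sec. VI summarizes the results.

## II. Timelike form factor input

Let $M\ge2m_\pi$ be an energy below which the phase $\delta(t)$ of the form factor is known. Up to isospin breaking, Watson's theorem identifies $\delta$ with the $\pi\pi$ $P$-wave phase shift. The choice $M=2m_\pi$ uses no phase information at all. We write $s$ for the complex argument and $t$ for points on the upper edge of the cut, where statements are understood to hold almost everywhere.

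We call a form factor *admissible* if it has three properties.

(a) $F_\pi(s)$ is real analytic in the plane cut along $s\ge4m_\pi^2$, is bounded by a power of $1+|s|$, and satisfies $F_\pi(0)=1$.

(b) $F_\pi(t)e^{-i\delta(t)}$ is real for $4m_\pi^2<t<M^2$.

(c) $|F_\pi(t)|\le U(t)$ for $t>M^2$.

In the measured range $\sqrt t<\Lambda$, the function $U$ is the experimental modulus, raised by its error if desired. Beyond $\Lambda$ it is an assumed upper limit. Nothing is assumed about zeros or about the phase above $M$.

Define $k(s)=\sqrt{M^2-s}$ with $\mathrm{Re}\,k>0$, and

$$
\langle g\rangle=\frac M\pi\int_{M^2}^\infty\frac{dt\;g(t)}{t\sqrt{t-M^2}},
\qquad
P(s,t)=\frac{k(s)}{M}\,\frac{t}{t-s}.
\tag{2}
$$

With $\sqrt t=M/\cos\varphi$, the bracket is the uniform average over $0<\varphi<\pi/2$.

Suppose that $R(s)$ is real analytic off the cut $s\ge M^2$, is polynomially bounded, and has $\langle|R|\rangle<\infty$. Then it obeys the Schwarz–Poisson formula

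$$
R(s)=\langle P(s,t)\,\mathrm{Re}R(t)\rangle .
\tag{3}
$$

For bounded $R$ this is the unsubtracted dispersion relation for $R/k$, whose imaginary part on the cut is $\mathrm{Re}R/\sqrt{t-M^2}$. In the general case we apply it to $R/(1+\alpha k)^j$ with large $j$ and let $\alpha\to0^+$. Since $|1+\alpha k|\ge1$, dominated convergence gives Eq. (3).

We will compare $F_\pi$ with a *reference* $F_0$. This is any function satisfying (a) and (b) for which $1/F_0$ is also polynomially bounded and

$$
u(t)=\frac{U(t)}{|F_0(t)|},\qquad \Delta=\langle u\rangle-1<\infty .
\tag{4}
$$

The reference has no zeros, but it is only an auxiliary function and places no restriction on $F_\pi$.

To construct one, continue $\delta$ above $M^2$ as a Lipschitz function equal to $\pi$ at large $t$, with $\delta(4m_\pi^2)=0$, and form

$$
\Omega(s)=\exp\left[\frac s\pi\int_{4m_\pi^2}^\infty\frac{dt\,\delta(t)}{t(t-s)}\right],
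\qquad
O_g(s)=\exp\langle P(s,t)\ln g(t)\rangle .
\tag{5}
$$

If $g$ lies between two positive constants, $|O_g|$ lies between the same constants in the whole cut plane, and $|O_g|=g$ on the cut [15]. Choose $g$ so that $|\Omega|g$ is the measured modulus for $M<\sqrt t<\Lambda$. Beyond $\Lambda$ take $g$ constant, with its value fixed by $\langle\ln g\rangle=0$. Then $F_0=\Omega O_g$ satisfies $F_0(0)=1$ and falls like $1/t$. We call it the *zero-free reconstruction*. It is a phase–modulus representation of the type used in Ref. [11].

## III. Transverse density and its error bound

We first move the integral for the density away from the cut. Rotating the second integral in Eq. (1) to the imaginary axis gives

$$
\rho_\pi(b)=L_b[F_\pi],\qquad
L_b[f]=\frac1{2\pi^2}\,\mathrm{Re}\int_0^\infty dy\,K_0\!\left(e^{i\pi/4}\sqrt y\,b\right)f(iy).
\tag{6}
$$

The same expression follows from the first integral by writing $J_0=\mathrm{Re}\,H_0^{(1)}$ and rotating $Q$ by $\pi/4$. The Bessel function decays exponentially in $\sqrt y$, so $L_b$ converges absolutely for every polynomially bounded $f$.

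Let $F_\pi$ be admissible and put $R=F_\pi/F_0$. By (b), $R$ is real on $4m_\pi^2<t<M^2$. It is also locally bounded, so by Schwarz reflection its cut starts at $M^2$. By (c), $|R|\le u$ on that cut. Hence Eq. (3) applies, and inserting it in Eq. (6) gives

$$
\rho_\pi(b)=\langle W_b\,\mathrm{Re}R\rangle,\qquad
W_b(t)=L_b\big[F_0(s)P(s,t)\big].
\tag{7}
$$

The integrations may be interchanged because

$$
|P(iy,t)|\le|k(iy)|/M\qquad\text{for all } t\ge M^2 .
\tag{8}
$$

The same estimate shows that the real kernel $W_b$ is a continuous function of $v=M^2/t$ on the closed interval $[0,1]$. Setting $R=1$ shows that $\langle W_b\rangle=\rho_0(b)$, the density of the reference.

Low-energy data fix moments of $\mathrm{Re}R$. Expanding Eq. (3) at $s=0$, we find

$$
\frac{M R(s)}{k(s)}=\sum_{j\ge0}\mu_j\left(\frac{s}{M^2}\right)^j,
\qquad \mu_j=\langle v^j\,\mathrm{Re}R\rangle .
\tag{9}
$$

The charge gives $\mu_0=1$. The radius gives $\mu_1=\tfrac12+M^2\delta r^2/6$, where $\delta r^2$ is the mean squared charge radius of $F_\pi$ minus that of $F_0$.

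Suppose the first $n\ge0$ derivatives of $F_\pi$ at $s=0$ are given. Let $p(v)=\sum_{j\le n}p_jv^j$ be the polynomial that best approximates $W_b$ on $[0,1]$, and let $E_n(b)=\max|W_b-p|$. *Then every admissible form factor satisfies*

$$
\boxed{\;\Big|\rho_\pi(b)-\big\langle(W_b-p)\,u\big\rangle-\sum_{j=0}^np_j\mu_j\Big|\le\Delta\,E_n(b).\;}
\tag{10}
$$

To prove this, note that the unknown phase enters only through $D=u-\mathrm{Re}R$. This function is nonnegative by (c), and charge conservation fixes its average, $\langle D\rangle=\langle u\rangle-\mu_0=\Delta$. By Eqs. (7) and (9), the expression inside the modulus in Eq. (10) equals $-\langle(W_b-p)D\rangle$. Its magnitude is at most $E_n\langle D\rangle$, as claimed.

Equation (10) replaces the unmeasured $\mathrm{Im}F_\pi$ in Eq. (1) by the modulus, which enters linearly through $u$. The argument holds for any polynomial $p$ if $E_n$ is replaced by $\max|W_b-p|$. A measured spacelike value $F_\pi(-Q^2)$ can be included by adding a multiple of $P(-Q^2,t)$ to $p$.

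We now show that the error cannot be reduced at leading order. Assume that $u$ lies between two positive constants, and replace $F_0$ by $F_0O_u/O_u(0)$. For this new reference $u$ is the constant $1+\Delta$, where

$$
1+\Delta=\exp\langle\ln u_{\rm old}\rangle\le\langle u_{\rm old}\rangle
\tag{11}
$$

by Jensen's inequality. Through Eq. (14), the symbols $F_0$, $W_b$, $E_n$, and $\Delta$ refer to the new reference. We take $\Delta>0$, since otherwise there is no ambiguity.

Choose points $t_i\in[M^2,\infty]$ and weights $\nu_i\ge0$ with $\sum\nu_i=1$, and put

$$
H(s)=\sum_i\nu_iP(s,t_i),\qquad
R=(1+\Delta)\frac{1-\epsilon H}{1+\epsilon H},\qquad
\epsilon=\frac{\Delta}{2+\Delta}.
\tag{12}
$$

We have $P(s,t)=(t/M)\,[k+(t-M^2)/k]^{-1}$ and $P(s,\infty)=k/M$. Thus $H$ has a positive real part in the cut plane, is imaginary on the cut, and equals 1 at $s=0$. It follows that $R$ is bounded, $R(0)=1$, and $|R|=1+\Delta$ on the cut. The product $F_0R$ is therefore admissible, and its modulus *equals* $U$ for $t>M^2$.

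Equation (12) can be rearranged as

$$
R=1+\Delta-\Delta H-\Delta\epsilon\,\frac{H(1-H)}{1+\epsilon H}.
$$

On the imaginary axis $|H|\le|k|/M$ by Eq. (8), and $|k|\ge M$. Since $|1+\epsilon H|\ge1$ and $\epsilon\le\Delta/2$, the last term is at most $\Delta^2|k|^2/M^2$ in modulus. Therefore

$$
\begin{aligned}
&\Big|L_b[F_0R]-(1+\Delta)\rho_0+\Delta\sum_i\nu_iW_b(t_i)\Big|\le C_b\Delta^2,\\
&C_b=\int_0^\infty\frac{dy}{2\pi^2}\,\big|K_0(e^{i\pi/4}\sqrt y\,b)\,F_0(iy)\big|\,\frac{|k(iy)|^2}{M^2}.
\end{aligned}
\tag{13}
$$

It remains to choose the weights. By Chebyshev's alternation theorem [16], there are $n+2$ points $v_0<\dots<v_{n+1}$ in $[0,1]$ at which $W_b-p$ equals $\pm E_n$ with alternating signs. The divided-difference coefficients $a_i=\prod_{j\ne i}(v_i-v_j)^{-1}$ also alternate in sign, and they satisfy $\sum_ia_iv_i^j=0$ for $j\le n$.

Normalizing the positive and the negative $a_i$ separately gives two sets of weights. They have the same moments through order $n$, and their averages of $W_b$ differ by $2E_n$. Equal moments imply that the two functions $H$, and hence the two form factors, have the same Taylor coefficients through order $n$.

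*We thus obtain two admissible form factors with the same modulus $U$ above $M$ and the same first $n$ derivatives at $s=0$, whose densities satisfy*

$$
|\rho_+(b)-\rho_-(b)|\ge2\Delta E_n(b)-2C_b\Delta^2 .
\tag{14}
$$

The input does not distinguish them. Any method based on it therefore has a worst-case error of at least $\Delta E_n-C_b\Delta^2$, while Eq. (10) achieves $\Delta E_n$. This remains true if the modulus above $M$ is known exactly instead of being bounded.

These results also determine how the accuracy depends on the energy reach of the data. Return to a fixed zero-free $F_0$ that reproduces the modulus up to $\Lambda$, and allow the true modulus beyond $\Lambda$ to exceed $|F_0|$ by a factor $\eta>1$:

$$
u=1+(\eta-1)\,\theta(t-\Lambda^2),\qquad
\Delta=(\eta-1)\,\omega,\qquad
\omega=\frac2\pi\arcsin\frac M\Lambda .
\tag{15}
$$

The improved reference of Eq. (11) has $\Delta=\eta^\omega-1$. By Eq. (8) and $|O_u|\le\eta$, we have $|O_u-1|\le\omega\,\eta\ln\eta\,|k|/M$ on the imaginary axis. The change of reference thus alters $W_b$ uniformly by $O(1/\Lambda)$ and leaves $C_b$ bounded. Combining Eqs. (10) and (14), the smallest attainable worst-case error is

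$$
\frac{2M\ln\eta}{\pi\Lambda}\,E_n(b)+O(\Lambda^{-2}).
\tag{16}
$$

Equation (1) suppresses the spectral function above $\Lambda$ exponentially [5]. Equation (16) shows that this suppression is lost when the data give only the modulus. The unmeasured region then acts as $1/\Lambda$, because it changes the phase at lower energies.

## IV. Accuracy at small distances

The kernel $W_b$ is linear in $F_0$ and samples it only away from the cut. Since the empirical density is close to that of the $\rho$ pole for $b<1$ fm [5], we evaluate the kernel with $F_0\to m_\rho^2/(m_\rho^2-s)$. We do not make this replacement in the central value $\rho_0$ or in the ratio $u$.

We choose $M=m_\rho=0.775$ GeV, so that the phase is used only up to the $\rho$ mass. With $\tau=-s/M^2$, an elementary integration gives

$$
F_0P=\frac1{(1+v\tau)\sqrt{1+\tau}}=\int_0^1\frac{d\xi}{(1+\tau/c^2)^{3/2}},
\qquad c=\big[v+(1-v)\xi^2\big]^{-1/2}.
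\tag{17}
$$

The Fourier–Bessel transform of $(1+Q^2/m^2)^{-3/2}$ is $m^2e^{-mb}/2\pi$. Writing $\beta=Mb$, we obtain

$$
\frac{W_b}{\rho_0}=\frac1{K_0(\beta)}\int_0^1d\xi\,c^2e^{-\beta c}
=\frac1{K_0(\beta)\sin\varphi\cos\varphi}\int_0^\varphi d\psi\,e^{-\beta\cos\psi/\cos\varphi}.
\tag{18}
$$

The second form follows from $\xi=\tan\psi/\tan\varphi$. The end-point values are $e^{-\beta}/K_0(\beta)$ at $t=M^2$ and $e^{-\beta}/[\beta K_0(\beta)]$ at $t=\infty$. Table I lists further values, obtained by elementary quadrature.

**Table I.** The kernel $W_b/\rho_0$ of Eq. (18). The columns are labeled by $\sqrt t/M$.

| $\beta$ | $b$ (fm) | 1 | 1.5 | 2 | 3 | 6 | 12 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| 0.2 | 0.05 | 0.47 | 0.74 | 0.99 | 1.42 | 2.20 | 2.61 | 2.34 |
| 0.4 | 0.10 | 0.60 | 0.89 | 1.13 | 1.45 | 1.73 | 1.63 | 1.50 |
| 0.8 | 0.20 | 0.79 | 1.04 | 1.17 | 1.25 | 1.13 | 1.02 | 0.99 |
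| 2.0 | 0.51 | 1.19 | 1.09 | 0.95 | 0.76 | 0.63 | 0.60 | 0.59 |

For the unmeasured region we use Eq. (15) with $\Lambda=3$ GeV, the reach of BaBar [8], and $\eta=2$. The cross section at each higher energy may then lie anywhere between zero and four times its reference value. A factor of about two in the modulus is the size of the discrepancy, discussed in Ref. [5], between the CLEO measurement at 3.67 GeV [17] and the parametrization of Ref. [6]. These choices give $\Delta=\omega=0.166$ and the errors in Table II. For other values of $\eta$ the errors scale with $\eta-1$.

**Table II.** Constants in Eq. (10), in units of $\rho_0$, and the resulting errors for $\Delta=0.166$. The case $n=0$ uses the charge alone, and $n=1$ adds the radius. The alternation points are the values of $\sqrt t/M$ at which $|W_b-p|=E_1$.

| $b$ (fm) | $E_0$ | $E_1$ | $p_1$ | Alternation points | $\Delta E_0$ | $\Delta E_1$ |
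|---|---|---|---|---|---|---|
| 0.05 | 1.07 | 0.55 | −2.16 | 1, 2.1, 13 | 18% | 9.1% |
| 0.10 | 0.57 | 0.184 | −1.16 | 1, 1.7, 6 | 9.4% | 3.1% |
| 0.20 | 0.23 | 0.14 | −0.20 | 1, 2.9, ∞ | 3.8% | 2.3% |
| 0.51 | 0.30 | 0.12 | +0.59 | 1, 1.6, ∞ | 4.9% | 2.0% |

For $n=1$ the center of the allowed interval is

$$
\rho_0+(\eta-1)\big\langle(W_b-p)\,\theta(t-\Lambda^2)\big\rangle+p_1M^2\delta r^2/6 .
\tag{19}
$$

At $b=0.1$ fm we have $p=(1.58-1.16\,v)\rho_0$. The mean values of $W_b/\rho_0$ and $v$ over $t>\Lambda^2$ are 1.644 and 0.022. Hence

$$
\frac{\rho_\pi(0.1\ \mathrm{fm})}{\rho_0(0.1\ \mathrm{fm})}
=1.015-3.0\,\frac{\delta r^2}{\mathrm{fm}^2}\pm0.031 .
\tag{20}
$$

Here $\pm$ denotes limits rather than a standard deviation. Without the radius, the ratio lies between 0.985 and 1.17. Zeros can therefore raise the density at this distance appreciably, but they can hardly lower it.

An example shows why the radius helps. Take a single point $\sqrt{t_1}=2M=1.55$ GeV in Eq. (12). This places a pair of zeros near the observed dip of the cross section and leaves the modulus unchanged between $M$ and $\Lambda$. To first order in $\omega$, the density at 0.1 fm rises by $\omega\ln2\,(1.64-1.13)\approx6\%$, while the squared radius falls by $0.010\ \mathrm{fm}^2$.

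Experimental errors must be added to Eq. (20). An uncertainty of $0.005\ \mathrm{fm}^2$ in the squared radius contributes 1.5%. Raising $U$ by 10% over the whole range $M<\sqrt t<\Lambda$ covers errors of that size in the modulus, with arbitrary correlations. It increases the half-width by $0.1(1-\omega)E_1$, or 1.5% of $\rho_0$. The error of the elastic phase is propagated by varying $\delta$ in Eq. (5) and is not included here.

The pole approximation can be removed by evaluating Eq. (7) with the actual reference. A change $\delta W_b$ alters $E_n$ by at most $\max|\delta W_b|$. For instance, a kernel error of $0.05\rho_0$ changes the entries in the last two columns of Table II by less than one percentage point.

The small value of $E_1$ also helps to explain the cancellations among excited resonances noticed in Ref. [5]. If $F_\pi$ and $F_0$ have the same radius, Eqs. (7) and (9) give

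$$
|\rho_\pi-\rho_0|=\big|\langle(W_b-p)(\mathrm{Re}R-1)\rangle\big|\le E_1\,\langle|F_\pi/F_0-1|\rangle .
\tag{21}
$$

Resonances that change the complex form factor above the $\rho$ mass by 30% on average thus change the density by less than 6% at $b=0.1$, $0.2$, and $0.5$ fm.

## V. Implications for pointlike configurations

Let $q(x,b)$ be the valence quark distribution in the $\pi^+$, so that $\rho_\pi(b)=\int_0^1dx\,q(x,b)$. The distance between the quark and the center of momentum of the remnant is $b/(1-x)$ [5,18]. The probability that this distance is less than $r$ is

$$
N(r)=\int_0^1dx\int d^2b\;q(x,b)\,\theta\big((1-x)r-b\big).
\tag{22}
$$

A large central density could come from small configurations or from large ones with $x\to1$. Reference [5] estimated the second contribution with a Gaussian profile of fixed radius. Setting $x\approx1/2$ for the rest, it obtained $N\approx12\%$ at $r=0.2$ fm and $29\%$ at $r=0.4$ fm.

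We assume only that $q(x,b)$ is nonnegative and nonincreasing in $b$ at each $x$. This is not a theorem of QCD, but it includes the Gaussian model and allows any dependence of shape and width on $x$. Let $\langle x^2\rangle_\pi=\int dx\,d^2b\,x^2q$ be the second moment of the valence distribution. *Then for every $\ell\ge r$,*

$$
N(r)\ge\frac{r^2}{\ell^2}\Big[\bar F(\ell)-\langle x^2\rangle_\pi\Big],
\qquad
\bar F(\ell)=\frac12\int_0^\infty d\zeta\,\zeta^2K_1(\zeta)\,F_\pi(-\zeta^2/\ell^2).
\tag{23}
$$

The weight in $\bar F$ is positive and has unit integral. Small configurations are thus required whenever this average of the form factor exceeds $\langle x^2\rangle_\pi$.

For the proof we use the identity

$$
\frac12\int_0^\infty d\zeta\,\zeta^2K_1(\zeta)J_0(\zeta b/\ell)=\frac1{(1+b^2/\ell^2)^2}.
$$

It shows that $\bar F(\ell)$ is the average of $(1+b^2/\ell^2)^{-2}$ over the density.

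A nonincreasing radial profile is a superposition of uniform disks with nonnegative weights, as in Khinchin's representation of unimodal distributions [19]. Both sides of Eq. (23) are linear in $q$, so it suffices to consider one normalized disk of radius $a$ at one value of $x$. For such a disk,

$$
N(r)=\min\left\{1,\frac{(1-x)^2r^2}{a^2}\right\},\qquad
\bar F(\ell)=\frac{\ell^2}{\ell^2+a^2}.
$$

If the minimum is 1, Eq. (23) holds because $r\le\ell$. Otherwise it reduces to the Cauchy–Schwarz inequality

$$
\frac{(1-x)^2}{a^2}+\frac{x^2}{\ell^2}\ge\frac1{a^2+\ell^2}.
\tag{24}
$$

This completes the proof.

The bound is sharp. Decompose any nonincreasing $\rho_\pi$ into disks, and assign $x=\ell^2/(\ell^2+a^2)$ to the disk of radius $a$. Equation (24) is then an equality, and $(1-x)r/a\le1/2$ for $r\le\ell$. The resulting $\langle x^2\rangle_\pi$ increases continuously from 0 to 1 with $\ell$, so it takes any prescribed value at some $\ell_*$. For all $r\le\ell_*$, Eq. (23) with $\ell=\ell_*$ is therefore the exact minimum of $N(r)$ at given form factor and second moment.

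The timelike data bound $\bar F$ from below regardless of zeros. The function $k/M-P(-Q^2,t)=(k/M)\,Q^2/(t+Q^2)$ is positive, so Eq. (3) and $\mathrm{Re}R\le u$ give

$$
\frac{F_\pi(-Q^2)}{F_0(-Q^2)}
\ge1-\frac kM\left\langle\frac{Q^2(u-1)}{t+Q^2}\right\rangle
\ge1-(\eta-1)\,\omega_1\frac{kQ^2}{M^3}.
\tag{25}
$$

The second step uses Eq. (15), with

$$
\omega_1=\langle v\,\theta(t-\Lambda^2)\rangle=\frac{\chi-\sin\chi\cos\chi}{\pi},\qquad \sin\chi=\frac M\Lambda .
$$

This coefficient falls like $\Lambda^{-3}$ and equals 0.0037 for our parameters.

For a numerical estimate we again take the $\rho$ pole for $F_0$, now also in the central value. Then $F_0\,kQ^2/M^3\le Q/M$, and the mean of $\zeta$ in Eq. (23) is $3\pi/4$. For $\eta=2$ it follows that $\bar F\ge\bar F_0-0.009/(M\ell)$. The pole gives $\bar F_0=0.282$ at $M\ell=1$ and $0.433$ at $M\ell=1.6$. Lattice QCD gives $\langle x^2\rangle_\pi\approx0.11$ at a scale of 2 GeV [20], and we use the larger value 0.12. The result is

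$$
N(0.2\ \mathrm{fm})\ge9\%,\qquad N(0.4\ \mathrm{fm})\ge29\% .
\tag{26}
$$

Lowering $\bar F_0$ by 10% would change these limits to 7% and 25%. Most of the probability estimated in Ref. [5] is thus required by every nonincreasing profile. As in that work, size here means the quark–remnant distance, which depends on the resolution scale. Equation (23) does not identify the configurations as pure $q\bar q$ states.

## VI. Summary and discussion

The pion's transverse charge density can be determined from the timelike modulus without a model of the inelastic phase and without excluding zeros. Charge conservation fixes the total weight $\Delta$ with which the unknown phase can act, and the density responds to it through a slowly varying kernel. The resulting bound, Eq. (10), is exact and is optimal to first order in $\Delta$.

With the pole kernel, a given radius, and an upper limit of twice the reference modulus above 3 GeV, the ambiguity is $\pm3\%$ at 0.1 fm. This compares with the model-dependent estimate of about 10% in Ref. [5], which included fit errors. It is at the level quoted in Ref. [7], but holds for arbitrary zeros. The ambiguity stays below 10% down to 0.05 fm. The same input, together with one moment of the quark distribution and a monotonic profile, gives a sharp lower limit on the probability of small configurations.

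An upper limit on the modulus beyond the data remains an assumption, and Eq. (16) shows how the accuracy depends on it. Even a rough limit on the cross section above 3 GeV is therefore useful. The optimality statement refers to the input of Sec. II and the given derivatives. Spacelike or lattice values of the form factor, and the modulus in the elastic region, are additional information and can narrow the interval.

The next step is to evaluate Eq. (10) with the full data sets and their covariances. Since only analyticity and an upper bound on the modulus are essential, the same method applies to other form factors for which such a bound is available along the whole cut.
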